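\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}

\begin{document}
\title{\bf $Q^{-1}$-Hermite Measures and Al-Salam-Chihara Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berg and Ismail proved that every orthogonality measure for the $q^{-1}$-Hermite polynomials, multiplied by two copies of their generating function, is an orthogonality measure for the Al-Salam-Chihara polynomials. We deduce this from the total mass of the new measure by an induction based on one contiguous relation. The proof covers all complex values of the parameters. It uses no explicit formula for the polynomials and no transformation of basic hypergeometric series.
\end{abstract}

\bigskip
{\bf Running title}: Al-Salam-Chihara Polynomials.

{\it Key words and phrases}. Al-Salam-Chihara polynomials, $q^{-1}$-Hermite polynomials, indeterminate moment problems, contiguous relations.

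\bigskip
\setcounter{section}{1}

{\bf 1. Introduction}. The $q^{-1}$-Hermite polynomials have infinitely many orthogonality measures \cite{Is:Ma}. Berg and Ismail \cite[Theorem 5.2]{Be:Is} showed that each of them gives rise to an orthogonality measure for the Al-Salam-Chihara polynomials in base $q^{-1}$. Our aim is to give a simpler, self-contained proof of this theorem.

The idea is that dividing one parameter by $q$ multiplies the weight by a linear polynomial. This links the integral of the polynomial of degree $n+1$ to two integrals of polynomials of degree $n$. The total mass therefore determines all these integrals.

We first fix the notation. Throughout $0<q<1$, and
\[
(c;q)_n=\prod_{k=0}^{n-1}(1-cq^k),\qquad (c,d;q)_n=(c;q)_n(d;q)_n,\qquad 0\le n\le\infty .
\]
The $q^{-1}$-Hermite polynomials $h_n=h_n(x|q)$ are defined by $h_{-1}=0$, $h_0=1$ and
\[
h_{n+1}=2xh_n-q^{-n}(1-q^n)h_{n-1},\qquad n\ge0. \tag{1.1}
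\]
Let ${\cal V}_q$ consist of the probability measures $\mu$ on $\mathbb R$ which have moments of all orders and satisfy
\[
\int h_mh_n\,d\mu=q^{-n(n+1)/2}(q;q)_n\,\delta_{m,n}. \tag{1.2}
\]
For $x=\sinh\xi\in\mathbb R$ and $t\in\mathbb C$ put
\[
\ell(t)=1+2xt-t^2,\qquad \chi_t(x)=(-te^{\xi},te^{-\xi};q)_\infty=\prod_{k=0}^\infty\ell(tq^k),
\]
so that
\[
\chi_t=\ell(t)\,\chi_{qt}. \tag{1.3}
\]
Given $t_1,t_2\in\mathbb C$ we always write
\[
a=t_1/q,\qquad b=t_2/q .
\]
The Al-Salam-Chihara polynomials $u_n=u_n(x;t_1,t_2)$, normalized as in \cite[(5.11)--(5.12)]{Be:Is}, are defined by $u_{-1}=0$, $u_0=1$ and
\[
(1-q^{n+1})u_{n+1}=(2xq^n-a-b)u_n-(ab+q^{n-1})u_{n-1},\qquad n\ge0. \tag{1.4}
\]
Thus $u_n$ has degree $n$ and is symmetric in $t_1,t_2$. Comparison with (1.1) shows that
\[
u_n(x;0,0)=q^{n(n-1)/2}\,h_n(x|q)/(q;q)_n. \tag{1.5}
\]
The theorem of Berg and Ismail says that if $\mu\in{\cal V}_q$ and $t_1t_2\ne-q^{n+1}$ for $n\ge1$, then the $u_n$ are orthogonal with respect to the complex measure
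\[
d\nu_\mu(x;t_1,t_2)=\frac{\chi_{t_1}(x)\chi_{t_2}(x)}{(-t_1t_2/q;q)_\infty}\,d\mu(x), \tag{1.6}
\]
which is defined whenever the denominator is not zero.

The proof in \cite{Be:Is} starts from a generating function found in \cite{As:Is}. It expands this by the $q$-binomial theorem, writes $u_n$ as a ${}_2\phi_1$, transforms that into a ${}_3\phi_1$, and inverts the shifted factorials. The resulting sum is integrated term by term and evaluated by the $q$-binomial theorem again. For $|q|<1$, Bryc, Matysiak and Szab\l owski \cite{Br:Ma:Sz} found another route to the Al-Salam-Chihara weight, through a connection formula and the $q$-Mehler formula. Particular measures in base $q^{-1}$ are studied in \cite{Ch:Is} and \cite{Co:Vo}.

In Section 2 we compute the total mass and check integrability. This step is not new: the integral is in \cite{Is:Ma} and the Parseval argument in \cite{Be:Is}. In Section 3 we replace the whole hypergeometric calculation by one contiguous relation and an induction. The only series we ever sum is Euler's \cite[(II.2)]{Ga:Ra},
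\[
\sum_{n=0}^\infty\frac{q^{n(n-1)/2}}{(q;q)_n}\,y^n=(-y;q)_\infty,\qquad y\in\mathbb C. \tag{1.7}
\]

Contiguous relations of the kind we use are well known; see for instance \cite[\S4]{Ha:Il}. Kalnins and Miller \cite{Ka:Mi} used parameter shifts to prove orthogonality for the explicit Askey-Wilson weight, and Askey \cite{As} evaluated its total mass by a functional equation in the parameters. Our argument is in the same spirit. What we add is the observation that a shift of a single parameter suffices. It leaves $x$ fixed and needs nothing about $\mu$ beyond (1.2), so it treats all of ${\cal V}_q$ at once.

\bigskip
\setcounter{section}{2}
\setcounter{thm}{0}

{\bf 2. The Foot of the Ladder}. Fix $x$. The function
\[
U(z)=\frac{\chi_z(x)}{(-az,-bz;q)_\infty}
\]
is holomorphic for $|az|,|bz|<1$. It satisfies $U(0)=1$ and, by (1.3),
\[
(1+az)(1+bz)\,U(z)=(1+2xz-z^2)\,U(qz).
\]
Equating coefficients of $z^{n+1}$ shows that its Taylor coefficients obey (1.4). Hence
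\[
U(z)=\sum_{n=0}^\infty u_n(x;t_1,t_2)\,z^n. \tag{2.1}
\]
By (1.5) the case $a=b=0$ reads
\[
\chi_t(x)=\sum_{n=0}^\infty\frac{q^{n(n-1)/2}}{(q;q)_n}\,h_n(x|q)\,t^n,\qquad t\in\mathbb C. \tag{2.2}
\]

\begin{pro}
Let $\mu\in{\cal V}_q$ and $t_1,t_2\in\mathbb C$. Then $p\chi_{t_1}\chi_{t_2}\in L^1(\mu)$ for every polynomial $p$, and
\[
\int\chi_{t_1}\chi_{t_2}\,d\mu=(-t_1t_2/q;q)_\infty. \tag{2.3}
\]
\end{pro}

\noindent{\bf Proof}. By (1.2) the terms of (2.2) are orthogonal in $L^2(\mu)$, and their squared norms $q^{n(n-3)/2}|t|^{2n}/(q;q)_n$ are summable. So (2.2) also holds in $L^2(\mu)$, and
\[
\int\chi_{t_1}\chi_{t_2}\,d\mu=\sum_{n=0}^\infty\frac{q^{n(n-3)/2}}{(q;q)_n}\,(t_1t_2)^n,
\]
which is (2.3) by (1.7).

By (1.3) we have $2tx\chi_{qt}=\chi_t-(1-t^2)\chi_{qt}$, so the linear span of the $\chi_t$, $t\neq0$, is closed under multiplication by $x$. Thus $p\chi_t\in L^2(\mu)$ for $t\ne0$, and this is also true of $p\chi_0=p$. The Cauchy-Schwarz inequality now gives the integrability. \quad$\Box$

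\bigskip
\setcounter{section}{3}
\setcounter{thm}{0}

{\bf 3. Climbing the Ladder}. Let a star indicate that $t_1$ has been replaced by $t_1/q$. Then $U^*(qz)=\chi_{qz}(x)/(-az,-bqz;q)_\infty$, and so
\[
\ell(z)\,U^*(qz)=(1+bz)\,U(z),\qquad (1+az)\,U^*(qz)=U(qz).
\]
Multiplying the elementary identity
\[
z\,\ell(a)=a\,\ell(z)+(z-a)(1+az)
\]
by $U^*(qz)$ therefore gives
\[
z\,\ell(a)\,U^*(qz)=a(1+bz)\,U(z)+(z-a)\,U(qz).
\]
By (2.1) the coefficients of $z^{n+1}$ yield the contiguous relation
\[
q^n\ell(a)\,u_n^*=a(1-q^{n+1})\,u_{n+1}+(q^n+ab)\,u_n,\qquad n\ge0. \tag{3.1}
\]

\begin{thm}
For all $\mu\in{\cal V}_q$ and all $t_1,t_2\in\mathbb C$,
\[
\int u_mu_n\,\chi_{t_1}\chi_{t_2}\,d\mu=\frac{q^{n(n-3)/2}}{(q;q)_n}\,(-t_1t_2q^{-n-1};q)_\infty\,\delta_{m,n}. \tag{3.2}
\]
In particular, if (1.6) is defined and $t_1t_2\ne-q^{n+1}$ for $n\ge1$, then the polynomials $u_n(x;t_1,t_2)$ are orthogonal with respect to $\nu_\mu(t_1,t_2)$, and $\int u_n^2\,d\nu_\mu\ne0$ for all $n$.
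\end{thm}

\noindent{\bf Proof}. All integrals below exist by Proposition 2.1. Put
\[
I_n(t_1,t_2)=\int u_n(x;t_1,t_2)\,\chi_{t_1}\chi_{t_2}\,d\mu .
\]
Since $\ell(a)\chi_{t_1}=\chi_{t_1/q}$, integrating (3.1) against $\chi_{t_1}\chi_{t_2}\,d\mu$ gives
\[
a(1-q^{n+1})\,I_{n+1}(t_1,t_2)=q^nI_n(t_1/q,t_2)-(q^n+ab)\,I_n(t_1,t_2). \tag{3.3}
\]
For $n=0$ the right-hand side is, by (2.3),
\[
(-ab;q)_\infty-(1+ab)(-qab;q)_\infty=0 .
\]
So $I_1$ vanishes on the set $\{(t_1,t_2):t_1\ne0\}$. This set is invariant under $t_1\mapsto t_1/q$, so by (3.3) and induction every $I_n$ with $n\ge1$ vanishes on it. The case $t_1=0\neq t_2$ follows by symmetry, and the case $t_1=t_2=0$ from (1.5) and (1.2). Hence $I_n=0$ for all $n\ge1$ and all $t_1,t_2$.

The rest is the standard use of a three-term recurrence. By (1.4), $x^mu_n$ is a linear combination of the $u_k$ with $k\ge n-m$, so its integral against $\chi_{t_1}\chi_{t_2}\,d\mu$ vanishes for $m<n$. This proves (3.2) for $m\ne n$.

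Let $N_n$ denote the integral in (3.2) for $m=n$. For $n\ge1$ integrate $2xu_{n-1}u_n$ in two ways, applying (1.4) first to $2xu_{n-1}$ and then to $2xu_n$. We get
\[
q^{1-n}(1-q^n)N_n=q^{-n}(ab+q^{n-1})N_{n-1},
\]
that is,
\[
N_n=\frac{q^{n-2}(1+t_1t_2q^{-n-1})}{1-q^n}\,N_{n-1}.
\]
Together with $N_0=(-t_1t_2/q;q)_\infty$ this proves (3.2). Finally, $N_n/N_0$ is a nonzero multiple of $\prod_{k=1}^n(1+t_1t_2q^{-k-1})$, which gives the last assertion. \quad$\Box$

\medskip

We close with an interpretation, which is not needed for the proof. Suppose that $t_1\ne0$ and $t_1t_2\notin-q^{\mathbb Z}$, and set
\[
W_n(t_1)=\frac{(q;q)_n\,u_n(x;t_1,t_2)\,\chi_{t_1}(x)\chi_{t_2}(x)}{q^{n(n-1)/2}\,(-t_1t_2q^{-n-1};q)_\infty}.
\]
Then (3.1) takes the form
\[
W_{n+1}(t_1)=\frac{W_n(t_1/q)-W_n(t_1)}{t_1/q}.
\]
Thus $W_n$ is the $n$th $q^{-1}$-difference of the density $W_0=d\nu_\mu/d\mu$ with respect to a parameter. Written out in full, this Rodrigues formula is the sum \cite[(5.19)]{Be:Is}, which Berg and Ismail reach by series transformations. Orthogonality expresses the fact that all differences of the constant $\int W_0\,d\mu=1$ are zero.

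\end{document}
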